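# Turing degrees of the elementary theories of Beklemishev's ordinal notation systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that Beklemishev's notation systems for $\omega_4,\omega_5,\dots,\varepsilon_0$ have undecidable elementary theories. We determine their Turing degrees. The system for $\omega_4$ has degree $\mathbf 0''$. All the larger systems have the degree of true arithmetic, although none of them interprets arithmetic. The order and any single operator of index at least $3$ suffice for the lower bounds. We also settle the decidability question for every initial segment and every computable set of operators.

## 1. Introduction

Put $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$. Beklemishev's notation system for $\varepsilon_0$ [1] consists of words over the natural numbers, modulo equivalence in the provability logic GLP. It carries the consistency order and the reflection operators $a_i$, which append the letter $i$. The words with letters at most $k$ form a system for $\omega_{k+1}$.

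Let $\ell x$ be the last exponent in the Cantor normal form of $x$, with $\ell0=0$. Under the standard isomorphism with the ordinals, $a_i$ becomes the function $f_i$ given by
$$f_0(x)=x+1,\qquad f_{j+1}(x)=x+\omega^{f_j(\ell x)}$$
(see Section 2). For $0<\lambda\le\varepsilon_0$ and a computable set $I\subseteq\omega$, put
$$\mathfrak N(\lambda,I)=(\lambda,<,(f_i)_{i\in I}),\qquad T(\lambda,I)=\operatorname{Th}\mathfrak N(\lambda,I).$$
Each $f_i$ is represented by its graph restricted to $\lambda$, so $\lambda$ need not be closed under it.

**Previous results.** The best results I know are due to Pakhomov [11]:

- $T(\lambda,\{1,3\})$ is undecidable for $\lambda=\omega_4,\omega_5,\dots,\varepsilon_0$.
- $T(\lambda,\{0,1,2\})$ is decidable for $\lambda=\omega_3,\omega_4,\dots,\varepsilon_0$. This builds on a theorem of Braud [2].

For the richer language with conjunction, he proved undecidability from $\omega_3$ on [10]. These results do not give the degrees of the undecidable theories. They also leave open signatures such as $\{3\}$, $\{2,3\}$ and $\{1,4\}$, and the ordinals between $\omega_3$ and $\omega_4$.

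**New results.** Write $e(x)=\omega^{\omega^{\omega^x}}$. Put $\tau_3=\omega$, $\tau_4=\omega^2$, and $\tau_{n+1}=\omega^{\tau_n}$ for $n\ge4$.

**Theorem 1.** Suppose $I\not\subseteq\{0,1,2\}$, and let $n$ be the least element of $I$ with $n\ge3$. Let $1\le m<\omega$.

- **(a)** $T(\lambda,I)$ is decidable if and only if $\lambda<e(\omega_{n-3}\cdot\omega)$.
- **(b)** If $n=3$ and $e(\omega m)\le\lambda<e(\omega(m+1))$, then $T(\lambda,I)$ has degree $\mathbf 0^{(2m)}$.
- **(c)** If $n=4$ and $e(\omega^2m)\le\lambda<e(\omega^2(m+1))$, then $T(\lambda,I)$ has degree $\mathbf 0^{(m)}$.
- **(d)** If $\lambda\ge e(\tau_n\omega)$, then $T(\lambda,I)$ has degree $\mathbf 0^{(\omega)}$, the degree of true arithmetic.

This gives a complete classification for the domains considered in [11].

**Corollary 2.** Let $\lambda=\omega_{k+1}$ and $I\subseteq\{0,\dots,k\}$, or let $\lambda=\varepsilon_0$. The degree of $T(\lambda,I)$ is

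- $\mathbf 0$ if $I\subseteq\{0,1,2\}$;
- $\mathbf 0''$ if $\lambda=\omega_4$ and $3\in I$;
- $\mathbf 0^{(\omega)}$ in all other cases.

The last case cannot be proved by interpreting arithmetic.

**Theorem 3.** No structure $\mathfrak N(\lambda,I)$ interprets $(\mathbb N,+,\cdot)$, even with parameters and on tuples.

For $n\ge5$, I do not determine the exact degree throughout the range between the thresholds in (a) and (d). That range lies strictly between $\omega_n$ and $\omega_{n+1}$.

## 2. The operators

The standard isomorphism $o$ from words to ordinals is recalled in [11, §4]. It satisfies $o(0^k)=k$. Any other word in normal form is $A_10\cdots0A_k$, with non-increasing blocks $A_i$ that do not contain $0$. Its value is $\sum_i\omega^{o(A_i^-)}$, where $A^-$ is obtained by lowering every letter of $A$ by one.

Appending $0$ adds $1$ to the value. Appending $j+1$ applies $a_j$ to $A_k^-$, and normalization then deletes the earlier blocks that are smaller than the new last block. So $a_j$ corresponds to $f_j$, by induction on $j$.

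Call a sum $\gamma+\omega^u$ *normal* if $\gamma=0$ or $\ell\gamma\ge u$. Every nonzero ordinal has a unique such representation. Superscripts on functions denote iteration, and limit ordinals are nonzero. The following facts follow directly from the definition.

1. $x<f_j(x)$. Also $f_j(x)\ge\omega_j$, with equality exactly when $x<\omega_j$.
2. $f_j(y+x)=y+f_j(x)$ for $x>0$.
3. $f_j(\omega^bc)=\omega^bf_j(c)$ if $j=1$ and $c>0$, or if $j\ge1$ and $c$ is a limit.
4. If $y=\gamma+\omega^u$ is normal and $x>0$, then $f_{j+1}(x)=y$ if and only if $\gamma<x<y$ and $f_j(\ell x)=u$.
5. For $k\ge1$, we have $y\in\operatorname{ran}f_{j+1}^k$ if and only if $\ell y\in\operatorname{ran}f_j^k$.

For (3), use $\ell(\omega^bc)=b+\ell c$ and (2). For $t\in\operatorname{ran}f_j$, let $\pi_j(t)$ be the least preimage of $t$.

**Lemma 4.**

(i) Suppose $z>0$ and $x\le z<f_{j+1}(x)$, and put $u=f_j(\ell x)$. Then $f_{j+1}(x)=z+\omega^u$, and $\ell x\le a<u$ for some exponent $a$ of the Cantor normal form of $z$.

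(ii) If $s,t\in\operatorname{ran}f_j$ and $\pi_j(t)<s<t$, then $\pi_j(t)<\pi_j(s)$.

*Proof.* (i) If $x=0$, replace it by $1$. Write $f_{j+1}(x)=\gamma+\omega^u$ normally. Then $x=\gamma+x'$ and $z=\gamma+z'$ with $0<x'\le z'<\omega^u$. Take $a$ to be the leading exponent of $z'$.

(ii) The case $j=0$ is vacuous. For $j+1$, fact (1) gives $s>\omega_{j+1}$, so $0$ is a preimage of neither $s$ nor $t$. Write $t=\gamma+\omega^u$ and $s=\gamma'+\omega^{u'}$ normally. By (4), their least preimages are $\gamma+\omega^a$ and $\gamma'+\omega^{a'}$, where $a=\pi_j(u)$ and $a'=\pi_j(u')$.

From $\gamma<s<t$ we get $u'<u$ and $\gamma\le\gamma'$. If $\gamma+\omega^a\le\gamma'$, we are done. Otherwise $\gamma'<\gamma+\omega^a<\gamma'+\omega^{u'}$, which forces $a<u'$ and $\gamma=\gamma'$. Then $a<a'$ by induction. ∎

## 3. Lower bounds from one operator

Fix $n\ge3$ and put
$$F=f_n,\quad g=f_{n-1},\quad p=f_{n-2},\quad h=f_{n-3},\quad \rho=\omega_{n-3},\quad \tau=\tau_n,\quad \pi=\pi_{n-2}.$$
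The values of $h$ are multiples of $\rho$, and the values of $p$ are multiples of $\omega^\rho$. In this section, "definable" means first-order definable in $(\lambda,<,F)$.

We define a forest in which second-order logic can be simulated on the ancestors of a node. Number quantifiers are then simulated by descending in the forest.

### 3.1 The forest

A *node* is an element $y$ of $\operatorname{ran}F$. Write it as
$$y=\gamma+\omega^{\delta+\omega^w},$$
with both sums normal. Then $w\in\operatorname{ran}p$. The *rank* of $y$ is $r(y)=\ell w\in\operatorname{ran}h$. Put
$$y\langle t\rangle=\gamma+\omega^{\delta+\omega^t},\qquad A(w)=\{t\in\operatorname{ran}p:\pi(t)<w<t\}.$$
For $t>w$ we have $y\langle t\rangle=y+\omega^{\ell y+\omega^t}$.

Let $C(y)$ consist of the $x<y$ that belong to $F^{-1}(y)$ or are limits of its elements. Write $y\lhd y'$ if $y<y'$ and $y'=F(x)$ for some $x\in C(y)$. We then call $y'$ an *ancestor* of $y$, and $y$ a *descendant* of $y'$. This relation is definable. Its definition refers only to ordinals up to $y'$, so it does not depend on $\lambda$.

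**Lemma 5.** The ancestors of $y$ are the ordinals $y\langle t\rangle$ with $t\in A(w)$.

*Proof.* If $\ell y=\omega_{n-1}$, then (1) and (2) show that $F$ has constant value $y$ on $C(y)$ and that $A(w)=\emptyset$.

Otherwise every preimage $x$ of $y$ has $\ell x>0$. Applying (4) twice gives
$$F^{-1}(y)=\{x\in(\gamma,y):\ \delta<\ell x,\ p(\ell^2x)=w\}.$$
Put $a=\delta+\omega^{\pi(w)}$. Every element $x$ of this fibre has $\ell x\ge a$, and the fibre contains every $x\in(\gamma,y)$ with $\ell x=a$. Hence
$$C(y)=\{x\in(\gamma,y):\ell x\ge a\}.$$

The values of $c=\ell^2x$ on $C(y)$ are exactly the ordinals below $w$: the value $c$ is taken at $x=\gamma+\omega^{a+\omega^c}$. Finally, $F(x)=x+\omega^{\ell x+\omega^{p(c)}}$. This is at most $y$ if $p(c)\le w$, and it equals $y\langle p(c)\rangle$ if $p(c)>w$. ∎

We record two consequences.

**(F1)** *The relation $\lhd$ is transitive, and the ancestors of a node form a finite chain.*

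By Lemma 4(ii), $\pi$ is strictly decreasing on $A(w)$. So $A(w)$ is finite. The same lemma gives $A(t)=\{t'\in A(w):t'>t\}$ for $t\in A(w)$. Also $y\langle t\rangle\langle t'\rangle=y\langle t'\rangle$ for $w<t<t'$.

**(F2)** *The ranks of the descendants of $y$ are exactly the $v\in\operatorname{ran}h$ with $v<r(y)$.*

Every $w'\in(\pi(w),w)$ has $\ell w'<\ell w$, so descendants have smaller rank. Conversely, $y\langle\pi(w)+\omega^v\rangle$ is a descendant of rank $v$.

The least ancestor of a node is its *parent*. Let $V(y)$ be the set of ancestors of $y$ below $\lambda$.

### 3.2 Second-order logic on a branch

A pair $z,z'$ determines the definable set of *positions*
$$E(z,z')=\{F(x):x\le z<F(x)\le z'\}.$$
Order the positions by $<$, and label each by its parent, if it has one. The next lemma adapts Pakhomov's idea of storing a sequence in the terms of a normal form [11, §3].

**Lemma 6.** If $r(y)>\rho$, then every nonempty finite word over $\{y\}\cup V(y)$ is the sequence of labels of $E(z,z')$ for some $z,z'<y$.

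*Proof.* List $\{w\}\cup A(w)$ as $t_0=w<t_1<\dots<t_N$. Put
$$b_s=\pi(t_s),\qquad w_s=p(b_s+1)=b_s+\omega^\rho,\qquad B=w_0.$$
Since $b_s\le b_0$ and $\rho<\ell w$, we have $w_s\le B<w$. So $t_s\in A(w_s)$.

In fact $t_s=\min A(w_s)$. A smaller $t\in A(w_s)$ would satisfy $b_s<\pi(t)<b_s+\omega^\rho$ by Lemma 4(ii). Then (1) and (2) would give $t=p(\pi(t))=w_s$, which is impossible.

Given the word $y\langle t_{s_1}\rangle\cdots y\langle t_{s_L}\rangle$, put
$$a_i=\delta+\omega^B i+\omega^{b_{s_i}+1},\qquad u_i=g(a_i)=\delta+\omega^Bi+\omega^{w_{s_i}}.$$
Then $a_1<u_1<a_2<\dots<u_L<\delta+\omega^{B+1}\le\ell y$. Define
$$z=\gamma+\omega^{a_L}+\dots+\omega^{a_1},\qquad z_i=z+\omega^{u_i}=F(\gamma+\omega^{a_L}+\dots+\omega^{a_i}).$$
We have $z<z_1<\dots<z_L<y$, and each $z_i$ lies in $E(z,z_L)$. Since $\ell^2z_i=w_{s_i}$, the parent of $z_i$ is $z_i\langle t_{s_i}\rangle=y\langle t_{s_i}\rangle$.

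It remains to exclude other positions. Suppose $x\le z<F(x)\le z_L$. By Lemma 4(i), $F(x)=z+\omega^u$ with $u=g(\ell x)\le u_L$, and $\ell x\le a<u$ for an exponent $a$ of $z$. The exponents of $\gamma$ exceed $u_L$, so $a=a_i$ for some $i$.

Apply Lemma 4(i) again. We get $u=a_i+\omega^t$ with $t=p(\ell^2x)$, and $\ell^2x\le b<t$ for an exponent $b$ of $a_i$. From $u\le u_L$ we get $t\le B$, and so $b=b_{s_i}+1$.

Since $t$ is a multiple of $\omega^\rho$, we have $t\ge w_{s_i}$. Strict inequality would give $t\in A(w_{s_i})$, and hence $t\ge w>B$. So $t=w_{s_i}$ and $F(x)=z_i$. ∎

Say that $(z,z')$ *codes* the set of tuples $(x_1,\dots,x_k)\in V(y)^k$ such that $y,x_1,\dots,x_k$ label consecutive positions. Every pair codes a $k$-ary relation on $V(y)$. If $r(y)>\rho$, Lemma 6 shows that every such relation is coded. Thus second-order quantifiers over $V(y)$ translate into first-order quantifiers over $\lambda$.

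Call a predicate $R(k_1,\dots,k_m)$ *feasible* if it is given by a clocked machine running in time polynomial in $k_1+\dots+k_m$. By Fagin's theorem [7], a polynomial-time property of finite ordered structures is second-order definable, effectively from the machine. We obtain:

**(F3)** *Suppose $r(y)>\rho$, the sets $K_1,\dots,K_m\subseteq V(y)$ are nonempty and given by formulas with parameters, and $R$ is feasible. Then $R(|K_1|,\dots,|K_m|)$ is expressed by a first-order formula in $y$ and those parameters. The formula can be computed from $R$ and the formulas for the $K_i$.*

### 3.3 Ordinary number quantifiers

We first show that the sets
$$N_i=\{y: r(y)>\tau i+\rho\}\qquad(i<\omega)$$
are definable, uniformly in $i$.

For $n\ge4$, call a node *special* if it lies in $\operatorname{ran}F^2$. By (5), this depends only on its rank, and the first $\omega$ special ranks are $\tau,\tau2,\tau3,\dots$. By (F2), $r(y)>\tau i$ holds exactly when $y$ has a chain of $i$ special descendants.

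For $n=3$, call a node *special* if it does not lie in $\operatorname{ran}F^2$. The first $\omega$ special ranks are $1,\omega+1,\omega2+1,\dots$. Here $r(y)>\tau i$ holds exactly when there is a chain of $i+1$ special nodes among $y$ and its descendants.

In both cases, $N_i$ consists of the nodes having a descendant of rank greater than $\tau i$.

**Proposition 7.** If $m\ge1$ and $\lambda\ge e(\tau(m-1)+\rho\omega)$, then $\emptyset^{(m)}\le_T T(\lambda,\{n\})$. The reduction is uniform in $m$.

*Proof.* For every $k\ge1$, we claim:

- Some $y\in N_{m-1}$ has $|V(y)|=k$.
- Every $y\in N_{i+1}$ has a descendant $y'\in N_i$ with $|V(y')\setminus V(y)|=k$.

The ordinals $\tau i+\rho s$, for $2\le s<\omega$, belong to $\operatorname{ran}h$. They are less than $\tau(i+1)$, because $\rho\omega\le\tau$. So by (F2), each $y\in N_{i+1}$ has arbitrarily long chains of descendants in $N_i$. Passing to the parent preserves membership in $N_i$ and decreases $|V|$ by exactly one. This proves the second claim. The first follows in the same way, using the nodes $e(\tau(m-1)+\rho s)<\lambda$.

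Consider a sentence $\mathsf Q_1k_1\cdots\mathsf Q_mk_m\,R(\bar k)$ over the positive integers, with $R$ feasible. Replace the first quantifier by the same quantifier over $y_1\in N_{m-1}$ with $V(y_1)\ne\emptyset$. For $j>1$, replace the $j$th quantifier by the same quantifier over $y_j\in N_{m-j}$ with $y_j\lhd y_{j-1}$.

Put $K_1=V(y_1)$ and $K_j=V(y_j)\setminus V(y_{j-1})$, and express the matrix by (F3) at $y_m$. At each step $|K_j|$ ranges over exactly the positive integers, whatever the earlier choices were. So the translation preserves truth.

By the normal form theorem, membership in $\emptyset^{(m)}$ reduces to the truth of such sentences, uniformly in $m$. ∎

### 3.4 The quantifier "infinitely many"

**Proposition 8.** If $m\ge1$ and $\lambda\ge e(\omega m)$, then $\emptyset^{(2m)}\le_T T(\lambda,\{3\})$.

*Proof.* By a theorem of Kreisel, Shoenfield and Wang [8], every $\Pi_{2m}$ set has the form
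$$\{a:\exists^\infty k_1\cdots\exists^\infty k_m\,R(a,\bar k)\}$$
with $R$ computable. We can make $R$ feasible in $\bar k$, effectively in $a$. To do so, replace $k_m$ by a code for the pair consisting of $k_m$ and the exact running time of the accepting computation.

Now $n=3$, so $\rho=1$ and $r(F(x))=r(x)+1$ for nodes $x$. The set $Z_i$ of nodes with $\omega i<r(x)<\omega(i+1)$ is definable by §3.3. Its nodes of rank $\omega i+2$ are those in $\operatorname{ran}F^2\setminus\operatorname{ran}F^3$.

*A definable $\omega$-sequence.* Suppose $r(y)>\omega(i+1)$. Let $D$ be the set of descendants of $y$ in $Z_i$. Put $b=\pi(w)$ and
$$c_k=y\langle b+\omega^{\omega i+k}\rangle\in D\qquad(k\ge1).$$
Then $F(c_k)=c_{k+1}$.

By Lemma 5, every $x\in D$ satisfies $\gamma<x$, $\delta<\ell x$ and $b<\ell^2x$. Hence $x\ge y\langle b+\omega^{r(x)}\rangle\ge c_1$. If moreover $x<c_k$, we get successively $\ell x<\ell c_k$, $\ell^2x<\ell^2c_k$ and $r(x)<r(c_k)$. These inequalities give $F(x)\le c_k$.

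It follows that the $c_k$ are the first $\omega$ elements of
$$\{c\in D:\ \forall x\in D\ (x<c\to F(x)\le c)\}.$$
So the set $\{c_k:k\ge1\}$ is definable from $y$. Call it the *$i$-sequence of $y$*.

The same argument works with $D=Z_{m-1}$ and $\gamma=\delta=b=0$. It defines, without parameters, the *initial sequence* $c_k=e(\omega(m-1)+k)$, all of whose terms are below $\lambda$.

*Reading the index.* For $k\ge3$, call $y'\lhd c_k$ an *end* of $c_k$ if $r(y')=\omega i+2$ and each step from a node to its parent, on the path from $y'$ to $c_k$, is an application of $F$. This is definable. It implies $|V(y')\setminus V(c_k)|=k-2$.

Ends exist. Indeed, let $x$ be a node of rank $v+1$, where $v$ is a successor, and write $\ell^2x=\kappa+\omega^{v+1}$ normally. Then $x'=x\langle\kappa+\omega^v2\rangle$ has rank $v$, and $x'\lhd x=F(x')$. By (F2), $x$ is the parent of $x'$.

*The translation.* Translate $\exists^\infty k_j$ as "for unboundedly many terms $c$ of the current sequence, there is an end $y_j$ of $c$ such that …". For $j=1$ the current sequence is the initial one. For $j>1$ it is the $(m-j)$-sequence of $y_{j-1}$, which is available because $r(y_{j-1})=\omega(m-j+1)+2$.

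Put $K_j=V(y_j)\setminus V(c)$. Since $r(y_m)=2>\rho$, the matrix can be expressed by (F3). The number $|K_j|$ depends only on $c$, and takes each positive value for exactly one $c$. By induction from the innermost quantifier, the translation preserves truth. ∎

## 4. Upper bounds

### 4.1 Tools

We use monadic second-order logic (MSO) in finite relational signatures, treating constants as singleton predicates. The *$q$-type* of a structure is its MSO theory up to quantifier rank $q$. There are finitely many $q$-types. We need four classical results.

- **(T1)** Every countable ordinal, with finitely many constants, has a decidable MSO theory [5].
- **(T2)** The $q$-type of a disjoint union of two structures is computable from their $q$-types. The $q$-type of an ordered $\omega$-sum is determined by the $q$-types of the summands. Moreover, each MSO sentence about the sum translates effectively into an MSO sentence about the $\omega$-word of these types [12].
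- **(T3)** The MSO theory of an $X$-computable $\omega$-word is computable from $X''$, uniformly in the word [4]. Indeed, a sentence translates into a deterministic Muller automaton [9], and $X''$ decides which states recur infinitely often.
- **(T4)** The *iteration* $\mathfrak A^*$ is the tree of finite words over $\mathfrak A$. It has the relations of $\mathfrak A$ on each set of siblings, and a *clone* predicate for words whose last two letters agree. The Muchnik–Walukiewicz theorem [13] translates MSO sentences about $\mathfrak A^*$ into MSO sentences about $\mathfrak A$, effectively and independently of $\mathfrak A$.

Let $\mathfrak A\ltimes\mathfrak A'$ have universe $A\times A'$, the relations of $\mathfrak A$ on first coordinates, and the relations of $\mathfrak A'$ within each row $\{a\}\times A'$. It is interpreted by words of length two in $(\mathfrak A\sqcup\mathfrak A')^*$. So its MSO theory is uniformly computable from those of its factors.

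Call a structure *$X$-decidable* if each of its expansions by finitely many constants has an $X$-computable MSO theory.

### 4.2 Removing one exponential

Keep $n\ge3$, $\rho=\omega_{n-3}$ and $g=f_{n-1}$. In this section $j$ ranges over $\{n-1,n\}$. Put
$$\beta=\omega^\rho,\qquad \alpha_\xi=\omega^{\omega^{\rho\xi}}.$$
Then $\alpha_{\xi+1}=\alpha_\xi^\beta$ and $e(\rho\xi)=\omega^{\alpha_\xi}$. Call an ordinal *far* if it is at least $\alpha_{\omega^2}$.

Let $d=\rho\eta+d'$, with $\eta<\omega^2$ and $d'<\rho$. We have
$$
\begin{aligned}
f_{j-2}(d)&=d+\rho &&\text{if } j=n-1 \text{ and } (n=3,\text{ or } d'>0,\text{ or }\eta=0);\\
f_{j-2}(d)&=d+\rho\omega &&\text{if } j=n=3 \text{ and } \eta \text{ is not a limit};\\
f_{j-2}(d)&=d+\rho\omega &&\text{if } j=3,\ n=4,\ d'=0 \text{ and } \eta \text{ is a successor};\\
f_{j-2}(d)&\ge\rho\omega^2 &&\text{otherwise.}
\end{aligned}\tag{6}
$$
For $f_0$ and $f_1$ this is a direct computation. The rest of the first line follows from (1) and (2). For $j=n\ge4$, use $f_{n-2}(d)\ge\omega^\rho$. In the remaining case $n\ge5$, $j=n-1$ and $d=\rho\eta>0$. Then $f_{n-4}(\ell d)\ge\ell d+\omega$, so $f_{n-3}(d)\ge\rho\omega^\omega$.

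Now let $1\le\xi<\omega^2$ and $a<\alpha_\xi$, so that $\ell^2a<\rho\xi$. By (6), $v=f_{j-2}(\ell^2a)$ is at most $\rho\xi$, or equals $\rho(\xi+\omega)$, or is at least $\rho\omega^2$. Since $f_j(a)=a+\omega^{\ell a+\omega^v}$, we obtain
$$f_j(a)\le\alpha_\xi,\quad\text{or}\quad f_j(a)=\alpha_{\xi+\omega},\quad\text{or}\quad f_j(a)\text{ is far}.\tag{7}$$
Also $f_1(a)<\alpha_\xi$.

Let $\mathfrak B_\xi$ have universe $\alpha_\xi$, the order, the restricted graphs of $f_1,f_{n-1},f_n$, and the predicates
$$P_j=\{a:f_j(a)=\alpha_\xi\},\qquad Q_j=\{a:f_j(a)=\alpha_{\xi+\omega}\}.$$

**Lemma 9.** If $\mathfrak B_\xi$ is $X$-decidable, $\lambda<e(\rho\xi)$ and $I\subseteq\{0,1,2\}\cup[n,\omega)$, then $T(\lambda,I)\le_TX$.

*Proof.* As in [3, 11], we code ordinals by finite sets. In $\mathfrak B_\xi\ltimes(\omega,<)$, code $x<\omega^{\alpha_\xi}$ by the set of pairs $(a,k)$ such that $\omega^a$ has coefficient $k>0$ in $x$. Finiteness is MSO-definable in a well-order. So the codes and their order are definable.

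To obtain $f_{i+1}(x)$, find $u=f_i(\ell x)$, delete the terms with exponent below $u$, and increase the coefficient at $u$ by one. This defines the restricted graphs of $f_1,f_2,f_n,f_{n+1}$. The function $f_0$ is definable from the order.

For $i\ge n+2$, the graph of $f_i$ on $\lambda$ is empty, since $e(\rho\omega^2)<\omega_{n+2}$. Finally, the code of $\lambda$ is definable from finitely many constants. ∎

### 4.3 Successor steps

Following the approach of [2], we obtain ordinal powers by tree iteration.

**Lemma 10.** The structure $\mathfrak B_1$ is $\emptyset$-decidable. If $\mathfrak B_\xi$ is $X$-decidable, then so is $\mathfrak B_{\xi+1}$.

Moreover, suppose $\mathfrak B_\xi$ is $X$-decidable and fix constants $\bar c$ below $\alpha_\xi$. The MSO theories of $(\mathfrak B_{\eta+1},\bar c,\alpha_\eta)$, for $\xi\le\eta<\xi+\omega$, are then uniformly $X$-computable. If $n\ge4$, we may also name $\alpha_\eta^\omega$.

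*Proof.* Put $\alpha=\alpha_\xi$. We interpret $\mathfrak B_{\xi+1}$ in $((\beta,<)\ltimes\mathfrak B_\xi)^*$. Represent
$$x=\alpha^{i_1}a_1+\dots+\alpha^{i_s}a_s\qquad(\beta>i_1>\dots>i_s,\quad 0<a_1,\dots,a_s<\alpha)$$
by the word $(i_1,a_1)\cdots(i_s,a_s)$. The clone predicate lets us compare consecutive letters, so the set of these words is definable. Their order is lexicographic, and so it is definable too.

The three functions take the same values at $0$ as at $1$. So let $x=x_0+\alpha^ia$ have last letter $(i,a)$. By (2) and (3), $f_1(x)=x_0+\alpha^if_1(a)$, which changes only the last letter. For $f_j$ there are two cases.

*Case 1: $i=0$ or $a$ is a limit.* Then $f_j(x)=x_0+\alpha^if_j(a)$. We use (7).

- If $f_j(a)<\alpha$, replace the last letter by $(i,f_j(a))$.
- If $f_j(a)=\alpha$, delete the last letter. If the remaining word ends in a letter $(i+1,a')$, replace that letter by $(i+1,a'+1)$. Otherwise append $(i+1,1)$.
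- If $f_j(a)$ is $\alpha_{\xi+\omega}$ or far, the same holds for $f_j(x)$, respectively.

The predicates $P_j,Q_j$ and the graph of $f_j$ distinguish these possibilities.

*Case 2: $i>0$ and $a$ is a successor.* Then $\ell^2x=\rho\xi+\ell i$, with $\ell i<\rho$. By (6), $f_j(x)$ is $\alpha_{\xi+1}$, $\alpha_{\xi+\omega}$ or far. Which of these occurs depends only on $j$, on whether $i$ is a limit, and on whether $\xi$ is a limit.

This defines all the relations of $\mathfrak B_{\xi+1}$. Any element can be named by naming the coordinates of its letters. By (T1), (T2) and (T4), $\mathfrak B_{\xi+1}$ is $X$-decidable.

The interpretation is the same for all successor $\xi$. An old nonzero constant $c$ is represented by $(0,c)$, and $\alpha$ by $(1,1)$. If $n\ge4$, then $\omega<\beta$ and $\alpha^\omega$ is represented by $(\omega,1)$. This gives the uniformity.

For $\mathfrak B_1$, use the same coding with $\alpha=\omega$, replacing $\mathfrak B_\xi$ by $(\omega,<)$. Here $f_1(x)=x_0+\omega^{i+1}$, which is the second operation of Case 1. Both functions $f_j$ are constant on $\alpha_1=\omega_{n-1}$. ∎

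### 4.4 Limit steps

**Lemma 11.** If $\mathfrak B_\xi$ is $X$-decidable, then $\mathfrak B_{\xi+\omega}$ is $X''$-decidable. If $n\ge4$, it is $X'$-decidable.

*Proof.* Put $\Theta=\alpha_{\xi+\omega}$ and fix constants $\bar c$ below $\Theta$. By Lemma 10 we may increase $\xi$ by a finite amount. So assume that $\xi$ is a successor and that $\bar c$ lies below $\alpha_\xi$. Throughout the proof, $\eta$ ranges over $[\xi,\xi+\omega)$.

For $\mu<\nu<\Theta$, let $\mathfrak B[\mu,\nu)$ be the interval $[\mu,\nu)$ with its order and the restricted graphs of $f_1,f_{n-1},f_n$. Give it also predicates for its least element, for $f_j(a)=\nu$, and for $f_j(a)=\Theta$.

Call $\mu<\Theta$ a *cut* if every $a<\mu$ satisfies $f_1(a)<\mu$ and $f_j(a)\notin(\mu,\Theta)$. By (7), every $\alpha_\eta$ is a cut.

Let $\mathfrak C_\nu$ be the restriction of $(\mathfrak B_{\xi+\omega},\bar c)$ to $\nu$. If $\alpha_\xi\le\mu_0<\mu_1<\cdots$ are cuts with supremum $\nu$, then $\mathfrak C_\nu$ is obtained by a fixed first-order interpretation from the ordered sum
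$$(\mathfrak B[0,\mu_0),\bar c)+\mathfrak B[\mu_0,\mu_1)+\mathfrak B[\mu_1,\mu_2)+\cdots.\tag{8}$$
Indeed, the only edges between summands lead from marked points to the first point of the next summand. The predicates $P_j$ of $\mathfrak B_{\xi+\omega}$ are recorded in the summands, and its predicates $Q_j$ are empty by (7).

*Two jumps.* Take $\mu_k=\alpha_{\xi+k}$. By Lemma 10, the word of $q$-types of the summands is $X$-computable, uniformly in $q$. Now (T2) and (T3) give the bound $X''$.

*One jump.* Assume $n\ge4$, so that all values of $f_n$ are far. We prove:

$(\ast)$ *Each MSO sentence has the same truth value in $\mathfrak C_\Theta$ and in $\mathfrak C_{\alpha_\eta^\omega}$, for all sufficiently large $\eta$.*

This suffices. The structure $\mathfrak C_{\alpha_\eta^\omega}$ is uniformly definable in $(\mathfrak B_{\eta+1},\bar c,\alpha_\eta^\omega)$. Its theory is therefore uniformly $X$-computable by Lemma 10, and Shoenfield's limit lemma gives the bound $X'$.

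Call $\mu$ *good* if it is a nonempty finite product of ordinals $\alpha_\eta$. Then $\mu$ is a power of $\omega$, and $\ell^2\mu=\rho\eta$ for some successor $\eta$. By (6), $g(\mu)=\Theta$ if $n=4$, and $g(\mu)$ is far if $n\ge5$.

Let $\mu$ be a good cut. Divide $\mu\alpha_\eta$ into the blocks $[\mu c,\mu(c+1))$, for $c<\alpha_\eta$. Facts (2) and (3) describe the functions at a point $x=\mu c+a$, where $a<\mu$:

- If $a>0$ or $c=0$, then $f_1(x)=\mu c+f_1(a)$ and $g(x)=\mu c+g(a)$.
- If $a=0$ and $c>0$, then $f_1(x)=\mu f_1(c)$. Also $g(x)=\mu g(c)$ if $c$ is a limit, and $g(x)=g(\mu)$ if $c$ is a successor.

This description has two consequences. First, $\mu\alpha_\eta$ is again a cut. So every good ordinal is a cut, by induction.

Second, the atomic facts in $\mathfrak B[0,\mu\alpha_\eta)$ and $\mathfrak B[\mu,\mu\alpha_\eta)$ are determined by the block indices and by the atomic facts of $\mathfrak B[0,\mu)$ inside each block. The rule does not depend on $\mu$. If two good ordinals give structures $\mathfrak B[0,\mu)$ of the same $q$-type, we can therefore play the MSO Ehrenfeucht–Fraïssé game block by block. Hence, for fixed $q$, there is a well-defined map on $q$-types
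$$\Phi_\eta:\ \operatorname{tp}_q\mathfrak B[0,\mu)\ \longmapsto\ \bigl(\operatorname{tp}_q\mathfrak B[0,\mu\alpha_\eta),\ \operatorname{tp}_q\mathfrak B[\mu,\mu\alpha_\eta)\bigr)\qquad(\mu\text{ good}).$$

There are only finitely many possible maps. So for every sufficiently large $\eta$ there are $\eta=\eta_0<\eta_1<\cdots$ with $\Phi_{\eta_k}=\Phi_\eta$ for all $k$. We have $\alpha_{\eta_k}\alpha_{\eta_{k+1}}=\alpha_{\eta_{k+1}}$. Induction on $k$ now gives
$$\mathfrak B[0,\alpha_{\eta_k})\equiv_q\mathfrak B[0,\alpha_\eta^{k+1}),\qquad
\mathfrak B[\alpha_{\eta_k},\alpha_{\eta_{k+1}})\equiv_q\mathfrak B[\alpha_\eta^{k+1},\alpha_\eta^{k+2}).$$

Form the sum (8) once with $\mu_k=\alpha_{\eta_k}$ and once with $\mu_k=\alpha_\eta^{k+1}$. The first summands are identical, including the constants, and the later ones have the same $q$-types. By (T2), the two sums have the same $q$-type. They interpret $\mathfrak C_\Theta$ and $\mathfrak C_{\alpha_\eta^\omega}$ by the same formulas. Since $q$ was arbitrary, $(\ast)$ follows. ∎

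**Proposition 12.** Let $0\le m<\omega$, $\lambda<e(\rho\omega(m+1))$ and $I\subseteq\{0,1,2\}\cup[n,\omega)$. Then $T(\lambda,I)\le_T\emptyset^{(2m)}$. If $n\ge4$, then $T(\lambda,I)\le_T\emptyset^{(m)}$.

*Proof.* Choose a finite $k\ge1$ with $\lambda<e(\rho(\omega m+k))$. The structure $\mathfrak B_{\omega m+k}$ is reached from $\mathfrak B_1$ by $m$ applications of Lemma 11 and finitely many of Lemma 10. Now apply Lemma 9. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Part (a) follows from Proposition 12 with $m=0$ and Proposition 7 with $m=1$.

Part (b) follows from Propositions 8 and 12.

For (c), we have $\tau=\rho\omega=\omega^2$, so the bounds in Propositions 7 and 12 match.

For (d), note that $\tau(m-1)+\rho\omega\le\tau m$. So Proposition 7 applies to every $m$, uniformly, and $\emptyset^{(\omega)}\le_TT(\lambda,I)$. The converse holds because $\mathfrak N(\lambda,I)$ is a computable structure.

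For the corollary, first let $I\subseteq\{0,1,2\}$. If $\lambda<\varepsilon_0$, apply Proposition 12 with $m=0$ and $n$ large. If $\lambda=\varepsilon_0$, use Pakhomov's theorem [11]. The other cases follow from (b) and (d), because
$$\omega_4=e(\omega),\qquad e(\tau_3\omega)<\omega_5,\qquad e(\tau_n\omega)<\omega_{n+1}\quad(n\ge4).\qquad∎$$

## 6. Proof of Theorem 3

We use a decomposition argument in the spirit of Delhommé [6].

Define $W_0(z)=1$ and $W_{j+1}(z)=1+\sum_aW_j(a)$, where $a$ runs over the distinct exponents of $z$. By Lemma 4(i) and induction,
$$\bigl|\{f_i(x):x\le z<f_i(x)\}\bigr|\le W_j(z)\qquad(i\le j).\tag{9}$$

For each $j$, every limit ordinal $\delta\le\varepsilon_0$ has a cofinal subset on which $W_j$ is bounded. This is trivial for $j=0$. For the inductive step, write $\delta=\gamma+\omega^u$ normally. If $u=u'+1$, use the ordinals $\gamma+\omega^{u'}k$. If $u$ is a limit, use $\gamma+\omega^a$, with $a$ in a cofinal subset of $u$ on which $W_{j-1}$ is bounded.

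Suppose arithmetic is interpreted using only operators among $f_0,\dots,f_n$. Arithmetic codes finite sets. So there are a formula $\varphi(\bar x,\bar z)$ and distinct tuples $\bar x_1,\bar x_2,\dots$ such that every finite set of indices equals $\{k:\varphi(\bar x_k,\bar z)\}$ for some $\bar z$.

Pass to a subsequence on which each coordinate of $\bar x_k$ is constant or strictly increasing. Move the constant coordinates and all parameters into $\bar z$, and let $d$ be its length. Let $\delta_1,\dots,\delta_r$ be the distinct limits of the remaining coordinates. Choose $K$ bounding $W_n$ on a cofinal subset of each $\delta_i$.

For any $M$, we can choose pairwise disjoint sets $U_0,\dots,U_d\subseteq\lambda$ with these properties:

- Each is a union of $r$ intervals $(s,t]$ with $W_n(s),W_n(t)\le K$.
- Each contains all the coordinates of $M$ of the tuples $\bar x_k$.

By (9), the edges $x\mapsto f_i(x)$ between $U_l$ and its complement have at most $2rK(n+1)$ targets. Add unary predicates for these targets, for their fibres, and for the intervals making up $U_l$ and its complement. The structure is then quantifier-free definable in the disjoint union of the two parts. The number of added predicates is bounded independently of $M$.

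By composition for disjoint unions, the set defined by $\varphi(\bar x,\bar z)$ on tuples from $U_l$, for $\bar z$ outside $U_l$, depends only on a type of bounded rank of $\bar z$ in the complement. So at most $C$ sets arise in this way, with $C$ independent of $M$.

Choose $M$ with $2^M>C$. For each $l$, choose a subset $S_l$ of the $M$ tuples in $U_l$ that is not cut out by any $\bar z$ outside $U_l$. Some $\bar z$ cuts out $S_0\cup\dots\cup S_d$ from the sequence. Its $d$ coordinates miss one of the $d+1$ sets $U_l$, which contradicts the choice of $S_l$. ∎
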